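\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Tail}{Tail}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esup}{ess\,sup}
\DeclareMathOperator*{\eosc}{ess\,osc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[A short proof of H\"older regularity for nonlocal porous media equations]{A short proof of local H\"older regularity for nonlocal porous media and fast diffusion equations}
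\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kim, Lee and Prasad proved interior H\"older continuity for locally bounded weak solutions of equations with measurable kernels whose prototype is
\[
\partial_t u+(-\Delta)^s(|u|^{m-1}u)=0,\qquad 0<s<1,\quad m>0 .
\]
We give a short, self-contained proof of their theorem and of the accompanying estimate. It consists of one energy estimate, one De Giorgi iteration and one induction on scales, and it is the same for every $m>0$. It never asks whether the solution is close to zero, and it uses neither a Sobolev embedding nor the regularity theory of nondegenerate equations.
\end{abstract}

\maketitle

\noindent\textbf{2020 Mathematics Subject Classification.} 35R09, 35B65, 35K55, 47G20.

\tableofcontents

\section{Introduction}

\subsection{The Problem}
Let $\Omega\subset\R^n$, $n\ge1$, be bounded and open, and let $T>0$, $s\in(0,1)$ and $m>0$. This note concerns the equation
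\begin{equation}\label{eq:main}
\partial_t u-L\phi(u)=0\quad\text{in }\Omega_T=\Omega\times(0,T],\qquad \phi(u)=|u|^{m-1}u,
\end{equation}
where
\[
Lv(x,t)=\mathrm{p.v.}\int_{\R^n}\bigl(v(y,t)-v(x,t)\bigr)J(x,y;t)\,dy .
\]
The kernel $J$ is measurable and, for some $0<\lambda\le\Lambda$,
\begin{equation}\label{eq:kernel}
\lambda|x-y|^{-n-2s}\le J(x,y;t)=J(y,x;t)\le\Lambda|x-y|^{-n-2s}.
\end{equation}
Solutions may change sign, and outside $\Omega$ they are only required to have a finite tail.

\subsection{The Context}
For $m=1$, H\"older continuity goes back to Caffarelli, Chan and Vasseur \cite{CCV}. For nonlinear $\phi$, globally bounded solutions were studied by Athanasopoulos and Caffarelli \cite{AC} and, with rough kernels, by de Pablo, Quir\'os and Rodr\'iguez \cite{dPQR16,dPQR18}. The purely local theorem, for all $m>0$, is due to Kim, Lee and Prasad \cite{KLP}. More recently Z.~Li \cite{Li} obtained a modulus of continuity when the tail is merely integrable in time, and Savchenko, Skrypnik and Yevgenieva \cite{SSY} treated doubly nonlinear equations. We do not pursue these extensions.

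The proofs in \cite{KLP,Li,SSY} follow the scheme used for the local equation, see \cite{Lia21}. One reduces the amplitude of $u$ as long as $u$ is close to zero on a substantial set. This takes a critical density lemma, propagation of measure in time, a measure shrinking lemma and a further De Giorgi iteration. At the first scale where $u$ is away from zero, one switches to a separate argument for nondegenerate equations, and finally one matches the two regimes. In \cite{KLP} the ranges $m\ge1$ and $m\le1$ also have their own energy estimates and their own cylinders. Our purpose is to show that none of these case distinctions is needed.

\subsection{Main Ideas}
Put $v=\phi(u)$ and $\beta=\phi^{-1}$, so that $\partial_t\beta(v)=Lv$. The proof rests on three observations.
\begin{itemize}
\item[1.] \emph{Only a doubling property of $\beta$ matters.} The level zero is usually treated separately because subtracting a constant from $v$ destroys the power structure. It does not destroy the doubling property \eqref{eq:doubling}. So at every scale we may normalize to $0\le v\le1$, $\beta(0)=0$ and $\beta(1)=1$, measuring time by a secant slope of $\beta$.
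\item[2.] \emph{A cone can replace the cutoff functions.} We test with $w=(\psi-v)_+$, where $\psi$ is a rising cone of height $\eps$. The iteration only lowers the cone, so the cylinder and the tail stay fixed.
\item[3.] \emph{The nonlocal good term outweighs the degeneracy.} If $v$ has a definite amount of mass, the energy controls $\iint w$, and this gains a power of $\eps$. The usual De Giorgi estimate is superlinear, but it loses a power of $\eps$. A weighted geometric mean of the two is superlinear \emph{and} has a small constant. The iteration therefore converges with no smallness assumption on the first level set, and with no rescaling of time to the level $\eps$.
\end{itemize}

Several ingredients are borrowed. Truncation along a barrier and the good term come from \cite{CCV}. Barrier truncations for nonlinear $\beta$ appear in \cite{dPQR16,dPQR18}, and there and in \cite{AC} the nonlinearity is rescaled together with the solution. Time-dependent barriers and levels were used by Silvestre \cite{Sil} and by Kassmann and Weidner \cite{KW}. The good term is used to shrink level sets in \cite{APT,Lia24,KLP}, and Liao \cite{Lia26} observed that nonlocality compensates for degenerate time scaling in the expansion of positivity. Intrinsic scaling is due to DiBenedetto \cite{DiB}. We handle the time derivative by the convexity argument of Alt and Luckhaus \cite{AL}, and \eqref{eq:FK} is a version of \cite[Lemma 6.1]{DPV}. What we have not found elsewhere is the use of observations 1 and 3 to remove the case distinctions. No result from these papers is assumed below.

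\subsection{Main Results}
Write $\mathbf{data}=\{n,s,m,\lambda,\Lambda\}$. Weak solutions are defined in Section~\ref{sec:prel}. The following two statements are Theorem 1.1 and Corollary 1.4 of \cite{KLP}.

\begin{thm}\label{thm:main}
Let $s\in(0,1)$ and $m>0$, and assume \eqref{eq:kernel}. Every locally bounded local weak solution of \eqref{eq:main} has a representative in $C^{0,\alpha}_{\loc}(\Omega_T)$, where $\alpha\in(0,1)$ depends only on the $\mathbf{data}$.
\end{thm}

\begin{cor}[Liouville]\label{cor:liouville}
Bounded weak solutions of \eqref{eq:main} in $\R^n\times(-\infty,T)$ are constant.
\end{cor}

Both follow from the oscillation estimate of Theorem~\ref{thm:est}, which contains the two estimates of \cite[Theorem 6.1]{KLP}; see Remark~\ref{rem:KLP}.

Section~\ref{sec:prel} sets up the normalization. The energy estimate is proved in Section~\ref{sec:cacc} and the De Giorgi lemma in Section~\ref{sec:DG}. The induction on scales is carried out in Section~\ref{sec:hol}.

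\section{Preliminaries}\label{sec:prel}

We write $f_\pm=\max\{\pm f,0\}$ and $|x|_\infty=\max_i|x_i|$. Cubes and cylinders are denoted by
\[
K_\rho(x_0)=\{x:|x-x_0|_\infty<\rho\},\qquad K_\rho=K_\rho(0),\qquad Q_\rho(\theta)=K_\rho\times(-\theta\rho^{2s},0].
\]
The space $L^1_{2s}$ consists of the functions integrable against $(1+|y|)^{-n-2s}dy$ on $\R^n$. For $Q=K_\rho(x_0)\times(t_1,t_2]$ we set
\[
\Tail(u;Q)=\Bigl(\rho^{2s}\esup_{t_1<t<t_2}\int_{\R^n\setminus K_\rho(x_0)}\frac{|u(y,t)|^m}{|y-x_0|^{n+2s}}\,dy\Bigr)^{1/m}.
\]
The bilinear form of $-L$ is
\[
\cE_t(f,g)=\frac12\int_{\R^n}\int_{\R^n}\bigl(f(x)-f(y)\bigr)\bigl(g(x)-g(y)\bigr)J(x,y;t)\,dx\,dy .
\]

\begin{defn}\label{def:weak}
Let $\beta$ be an increasing homeomorphism of $\R$. A function $v$ is a local weak solution of
\begin{equation}\label{eq:beta}
\partial_t\beta(v)=Lv
\end{equation}
in $\Omega_T$ if
\[
v\in L^2_{\loc}(0,T;W^{s,2}_{\loc}(\Omega))\cap L^\infty(0,T;L^1_{2s}),\qquad u:=\beta(v)\in C\bigl((0,T);L^1_{\loc}(\Omega)\bigr),
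\]
and if, for all $0<t_1<t_2<T$ and all bounded $\xi\in W^{s,2}(\R^n)$ with compact support in $\Omega$,
\begin{equation}\label{eq:weak}
\int_\Omega\bigl(u(x,t_2)-u(x,t_1)\bigr)\xi(x)\,dx+\int_{t_1}^{t_2}\cE_t\bigl(v(\cdot,t),\xi\bigr)\,dt=0 .
\end{equation}
When $\beta=\phi^{-1}$ we call $u$ a local weak solution of \eqref{eq:main}. Other time intervals are treated in the same way.
\end{defn}

\begin{rem}
The solutions of \cite{KLP} satisfy this definition: that paper asks for more regularity of $u$ and also admits time-dependent test functions. Its weak formulation is used there through the form $2\cE_t$, which amounts to doubling $J$. Since $\cE_t$ sees only the symmetric part of $J$, the symmetry in \eqref{eq:kernel} is no restriction.
\end{rem}

All intervals $I,I'$ below are compact and have positive length. We call $\beta$ \emph{doubling}, with constants $N,\gamma\ge1$, if
\begin{equation}\label{eq:doubling}
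\frac1N\Bigl(\frac{|I'|}{|I|}\Bigr)^{\gamma}\le\frac{|\beta(I')|}{|\beta(I)|}\le N\Bigl(\frac{|I'|}{|I|}\Bigr)^{1/\gamma}\qquad\text{whenever }I'\subset I\subset\R .
\end{equation}

\begin{lem}\label{lem:power}
The function $\beta=\phi^{-1}$ is doubling, with $\gamma=\max\{m,1/m\}$ and $N=N(m)$.
\end{lem}

\begin{proof}
Let $\|I\|=\max_{r\in I}|r|$. Then $|\beta(I)|$ is comparable to $|I|\,\|I\|^{1/m-1}$, with constants depending on $m$. Indeed, by oddness and homogeneity it suffices to take $I=[r,1]$ with $-1\le r<1$, and $(1-\beta(r))/(1-r)$ extends to a positive continuous function on $[-1,1]$.

Now let $I'\subset I$ and $h=|I'|/|I|$. From $\|I\|\le\|I'\|+|I|$ and $|I'|\le2\|I'\|$ we get $h/3\le\|I'\|/\|I\|\le1$. The ratio $|\beta(I')|/|\beta(I)|$ is comparable to $h(\|I'\|/\|I\|)^{1/m-1}$, so it lies between constant multiples of $\min\{h,h^{1/m}\}$ and $\max\{h,h^{1/m}\}$.
\end{proof}

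From now on $\beta$ is doubling. A constant is \emph{universal} if it depends only on $n,s,\lambda,\Lambda,N,\gamma$. For \eqref{eq:main}, such a constant depends only on the $\mathbf{data}$. The letters $c,C$ denote positive universal constants.

\subsection*{Normalization}
Let $v$ solve \eqref{eq:beta}, let $\rho>0$ and $I=[r_0,r_0+\omega]$, and let
\[
\Theta(I)=\frac{|\beta(I)|}{|I|}
\]
be the secant slope of $\beta$ over $I$. Put
\begin{equation}\label{eq:scaling}
\tilde v(x,t)=\frac{v(\rho x,\Theta(I)\rho^{2s}t)-r_0}{\omega},\qquad
\tilde\beta(r)=\frac{\beta(r_0+\omega r)-\beta(r_0)}{|\beta(I)|}.
\end{equation}
A change of variables in \eqref{eq:weak} shows that $\tilde v$ solves \eqref{eq:beta} with the nonlinearity $\tilde\beta$ and the kernel $\rho^{n+2s}J(\rho x,\rho y;\Theta(I)\rho^{2s}t)$. Likewise, $1-\tilde v$ solves it with the nonlinearity $1-\tilde\beta(1-r)$. Conditions \eqref{eq:kernel} and \eqref{eq:doubling} are preserved with the same constants.

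Both new nonlinearities are \emph{normalized}, meaning that they fix $0$ and $1$. For a normalized $\beta$, taking $I=[0,1]$ in \eqref{eq:doubling} gives
\begin{equation}\label{eq:biholder}
N^{-1}(r'-r)^\gamma\le\beta(r')-\beta(r)\le N(r'-r)^{1/\gamma}\qquad\text{for }0\le r\le r'\le1 .
\end{equation}

\section{The Caccioppoli Estimate}\label{sec:cacc}

In this section and the next, $\beta$ is normalized, $\delta,\eps\in(0,1]$, and $v$ is a local weak solution of \eqref{eq:beta} in a cylinder containing $\overline{K_3}\times[-\delta,0)$. We assume that, for a.e.\ $t\in(-\delta,0)$,
\begin{equation}\label{eq:H}
0\le v(\cdot,t)\le1\ \text{ a.e.\ in }K_3,\qquad \int_{\R^n\setminus K_3}\frac{v_-(y,t)}{|y|^{n+2s}}\,dy\le\eps .
\end{equation}
We write $u=\beta(v)$. By continuity in time, $0\le u(\cdot,t)\le1$ a.e.\ in $K_3$ for every $t\in[-\delta,0)$. We also set
\[
\kappa=\frac{2s}{n},\qquad \mu(t)=\int_{K_1}v(x,t)\,dx ,
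\]
and we use the energy density
\begin{equation}\label{eq:G}
G(z,l)=\int_z^\infty\bigl(l-\beta^{-1}(r)\bigr)_+\,dr=\int_{-\infty}^l\bigl(\beta(r)-z\bigr)_+\,dr .
\end{equation}
The two integrals agree because both give the area of $\{(z',l'):z<z'<\beta(l'),\ l'<l\}$. They show that $G$ is nonnegative, locally Lipschitz and convex in each variable, and that $G(z,l)=0$ when $z\ge\beta(l)$.

\begin{lem}\label{lem:energy}
Assume \eqref{eq:H}. For $k,b\ge0$ let
\[
\psi(x,t)=\eps(1-k-|x|_\infty)+bt,\qquad w=(\psi-v)_+\one_{K_1},
\]
and let $a(t)=|\{w(\cdot,t)>0\}|$ and $E(t)=\int_{K_1}G(u,\psi)(x,t)\,dx$. Then, for all $\tau\in(-\delta,0)$,
\begin{equation}\label{eq:energy}
E(\tau)+c\int_{-\delta}^\tau\int_{\{w(\cdot,t)>0\}}\Bigl(\frac{w^2}{a(t)^{\kappa}}+\mu(t)\,w\Bigr)dx\,dt
\le E(-\delta)+\bigl(C\eps^2+b\beta(\eps)\bigr)\int_{-\delta}^\tau a(t)\,dt .
\end{equation}
The constants $c,C$ do not depend on $\delta,\eps,k,b$.
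\end{lem}

\begin{proof}
For $t\le0$ we have $\psi\le\eps$ everywhere and $\psi\le0$ outside $K_1$. Hence $0\le w\le\eps$, and $w=(\psi-v)_+$ in all of $K_3$. In particular $w\in L^2(-\delta,\tau;X)$, where $X$ is the Hilbert space of functions in $W^{s,2}(\R^n)$ that vanish outside $K_1$.

\emph{The time term.} Let $-\delta<t-h<t<\tau$. Using the convexity of $G$ first in $z$ and then in $l$, we have in $K_1$
\[
G\bigl(u(t),\psi(t)\bigr)-G\bigl(u(t-h),\psi(t-h)\bigr)\le-w(t)\bigl(u(t)-u(t-h)\bigr)+bh\bigl(\beta(\psi(t))-u(t-h)\bigr)_+ .
\]
The functional $F(t)=\cE_t(v(t),\cdot)$ belongs to $L^2(-\delta,\tau;X^*)$, by the Cauchy--Schwarz inequality on $K_3\times K_3$ and because $v\in L^\infty(L^1_{2s})$. For a.e.\ $t$ we may use \eqref{eq:weak} on $[t-h,t]$ with $\xi=w(t)$. This gives
\[
\frac{E(t)-E(t-h)}{h}\le\Bigl\langle\frac1h\int_{t-h}^tF(t')\,dt',\,w(t)\Bigr\rangle+b\int_{K_1}\bigl(\beta(\psi(t))-u(t-h)\bigr)_+dx .
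\]
Integrate over $t\in(-\delta+h,\tau)$ and let $h\downarrow0$. The averages of $F$ converge to $F$ in $L^2(X^*)$, while $E$ and $t\mapsto u(t)\in L^1(K_1)$ are continuous. Since $(\beta(\psi)-u)_+\le\beta(\eps)\one_{\{w>0\}}$, we obtain
\begin{equation}\label{eq:time}
E(\tau)-E(-\delta)\le\int_{-\delta}^\tau\bigl(\cE_t(v,w)+b\beta(\eps)a(t)\bigr)\,dt .
\end{equation}

\emph{The space term.} Fix $t$ with $a=a(t)>0$, since otherwise $\cE_t(v,w)=0$. Writing $Df=f(x)-f(y)$, we have
\[
\cE_t(v,w)=\frac12\int_{K_3}\int_{K_3}Dv\,Dw\,J\,dy\,dx+\int_{K_1}w(x)\int_{\R^n\setminus K_3}Dv\,J\,dy\,dx .
\]
In the second integral $J\le C|y|^{-n-2s}$, and $Dv\le\eps+v_-(y)$ wherever $w(x)>0$. By \eqref{eq:H}, this integral is at most $C\eps\int w\le C\eps^2a$.

In $K_3$ write $v=\psi-w+g$ with $g=(v-\psi)_+$. Since $wg=0$ and $|D\psi|\le\eps|x-y|$,
\begin{align*}
Dv\,Dw&=D\psi\,Dw-(Dw)^2-w(x)g(y)-w(y)g(x)\\
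&\le\tfrac12\eps^2|x-y|^2\bigl(\one_{\{w(x)>0\}}+\one_{\{w(y)>0\}}\bigr)-\tfrac12(Dw)^2-w(x)g(y)-w(y)g(x).
\end{align*}
We integrate this against $J$, using $s<1$ for the first term and $J\ge c$ on $K_3\times K_3$ for the last two. Altogether,
\begin{equation}\label{eq:space}
\cE_t(v,w)\le C\eps^2a-c\int_{K_1}\int_{K_3}\frac{(Dw)^2}{|x-y|^{n+2s}}\,dy\,dx-c\int_{K_1}w\,dx\int_{K_1}g\,dy .
\end{equation}
As $g\ge v-\eps$, the product of the last two integrals is at least $\mu(t)\int w-2^n\eps^2a$.

Finally, let $x\in K_1$ and $r=a^{1/n}\le2$. The cube $K_r(x)$ lies in $K_3$ and has measure $2^na\ge2a$, so $w$ vanishes on a subset of it of measure at least $a$. Therefore
\begin{equation}\label{eq:FK}
\int_{K_3}\frac{(Dw)^2}{|x-y|^{n+2s}}\,dy\ge\frac{a\,w(x)^2}{(\sqrt n\,r)^{n+2s}}=c\,\frac{w(x)^2}{a^{\kappa}} .
\end{equation}
Inserting these bounds in \eqref{eq:space}, and then in \eqref{eq:time}, proves \eqref{eq:energy}.
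\end{proof}

\section{The De Giorgi Lemma}\label{sec:DG}

\begin{prop}\label{prop:DG}
There are universal $\delta,\eps\in(0,1)$ with the following property. If \eqref{eq:H} holds and
\begin{equation}\label{eq:half}
\bigl|\{v(\cdot,-\delta)\ge\tfrac12\}\cap K_{1/4}\bigr|\ge\tfrac12|K_{1/4}|,
\end{equation}
then $v\ge\eps/4$ a.e.\ in $K_{1/4}\times(-\delta/4,0)$.
\end{prop}

\begin{proof}
\emph{Step 1: the mass persists (choice of $\delta$).} Condition \eqref{eq:H} remains true with $1$ in place of $\eps$. So Lemma~\ref{lem:energy} applies to $\psi=1-|x|_\infty$, and it gives $E(t)\le E(-\delta)+C\delta$ for $-\delta<t<0$. Hence the quantity
\[
S(t)=\int_{K_1}G(0,\psi)\,dx-E(t)=\int_{K_1}\int_0^{u(x,t)}\bigl(\psi(x)-\beta^{-1}(r)\bigr)_+\,dr\,dx
\]
satisfies $S(t)\ge S(-\delta)-C\delta$. On the set in \eqref{eq:half} we have $\psi\ge\frac34$, so there the inner integral at time $-\delta$ is at least $\frac14\beta(\frac12)$. By \eqref{eq:biholder}, $S(-\delta)\ge c_0$ for a universal $c_0>0$. Fix $\delta$ so that $C\delta\le c_0/2$. Then \eqref{eq:biholder} and H\"older's inequality give
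\[
\frac{c_0}2\le S(t)\le\int_{K_1}u\,dx\le N\int_{K_1}v^{1/\gamma}\,dx\le C\mu(t)^{1/\gamma}.
\]
Thus $\mu(t)\ge c$ on $(-\delta,0)$.

\emph{Step 2: the iteration (choice of $\eps$).} For $j\ge0$ let
\[
\psi_j=\eps\Bigl(1-k_j-|x|_\infty+\frac t\delta\Bigr),\qquad k_j=\frac{1-2^{-j}}4,\qquad d_j=\psi_j-\psi_{j+1}=\frac{\eps}{2^{j+3}} .
\]
Define $w_j,a_j,E_j$ from $\psi_j$ as in Lemma~\ref{lem:energy}, and put $A_j=\int_{-\delta}^0a_j\,dt$. The sequence $A_j$ is nonincreasing and $A_0\le2^n$. We claim that $A_j\to0$, and we may assume that every $A_j$ is positive.

Since $\psi_j\le0$ at $t=-\delta$, we have $E_j(-\delta)=0$. Moreover $b=\eps/\delta$, $\beta(\eps)\le N\eps^{1/\gamma}$ and $\mu\ge c$. So \eqref{eq:energy} yields
\begin{equation}\label{eq:Ej}
\sup_{-\delta<t<0}E_j(t)+\iint_{\{w_j>0\}}\Bigl(\frac{w_j^2}{a_j^{\kappa}}+w_j\Bigr)dx\,dt\le C\eps^{1+1/\gamma}A_j .
\end{equation}
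Where $w_{j+1}>0$ we have $0\le v<v+d_j<\psi_j\le1$. There, by \eqref{eq:G} and \eqref{eq:biholder},
\[
G(u,\psi_j)\ge\int_{v+d_j/2}^{v+d_j}\bigl(\beta(r)-\beta(v)\bigr)\,dr\ge c\,d_j^{1+\gamma}.
\]
The first term of \eqref{eq:Ej} therefore gives
\begin{equation}\label{eq:slice}
a_{j+1}(t)\le C d_j^{-1-\gamma}A_j\qquad\text{for }-\delta<t<0 .
\end{equation}

Define $p\in(0,1)$ by $p\bigl(1+\kappa(1+\gamma)\bigr)=\frac1{2\gamma}$. Where $w_{j+2}>0$ we have $w_{j+1}>d_j/2$. A sum of two positive numbers dominates their weighted geometric mean, so on this set \eqref{eq:slice} implies
\[
\frac{w_{j+1}^2}{a_{j+1}^{\kappa}}+w_{j+1}\ge\frac{w_{j+1}^{1+p}}{a_{j+1}^{\kappa p}}\ge c\,\frac{d_j^{1+p+\kappa p(1+\gamma)}}{A_j^{\kappa p}}=c\,\frac{d_j^{1+1/(2\gamma)}}{A_j^{\kappa p}} .
\]
Integrate over $\{w_{j+2}>0\}$, and use \eqref{eq:Ej} with index $j+1$ together with $A_{j+1}\le A_j$. We get
\begin{equation}\label{eq:rec}
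A_{j+2}\le C\,\eps^{1+1/\gamma}\,d_j^{-1-1/(2\gamma)}A_j^{1+\kappa p}\le C_1\,\eps^{1/(2\gamma)}\,4^jA_j^{1+\kappa p},
\end{equation}
with a universal $C_1$.

Let $q=4^{-1/(\kappa p)}$, and fix $\eps$ so small that $2^{n\kappa p}C_1\eps^{1/(2\gamma)}\le q^2$. If $A_j\le2^nq^j$, then \eqref{eq:rec} gives $A_{j+2}\le2^nq^{j+2}$. By induction over even $j$, the claim follows. Since $\psi_j\ge\eps/4$ in $K_{1/4}\times(-\delta/4,0)$ for all $j$, the proof is complete.
\end{proof}

\section{H\"older Regularity}\label{sec:hol}

The quantitative form of Theorem~\ref{thm:main} is as follows.

\begin{thm}\label{thm:est}
Let $u$ be a local weak solution of \eqref{eq:main}, let $z_0=(x_0,t_0)$, and let $Q=K_{R_0}(x_0)\times(T_1,t_0]\subset\Omega_T$. Let $M,R>0$ and $\theta=M^{1-m}$ satisfy
\begin{equation}\label{eq:M}
z_0+Q_R(\theta)\subset Q,\qquad \esup_Q|u|\le2M,\qquad \Bigl(\frac R{R_0}\Bigr)^{2s}\Tail(u;Q)^m\le M^m .
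\end{equation}
There are $C>0$ and $\alpha\in(0,1)$, depending only on the $\mathbf{data}$, such that
\begin{equation}\label{eq:est}
\eosc_{z_0+Q_r(\theta)}u\le CM\Bigl(\frac rR\Bigr)^\alpha\qquad\text{for all }0<r<R .
\end{equation}
\end{thm}

\begin{rem}\label{rem:KLP}
In \cite[Theorem 6.1]{KLP} one has $Q=z_0+Q_{R_0}(1)$ and $R<R_0$. For $m\ge1$ the choice made there is $M=\frac12\esup_Q|u|+\Tail(u;Q)$, and \eqref{eq:M} is immediate. For $m\le1$ it is $M=\frac12\esup_Q|u|+\Tail(u;Q)^m$, and the cylinders are $K_{\vartheta r}\times(-r^{2s},0]$ with $\vartheta^{2s}=M^{m-1}$. These are the cylinders $Q_{\vartheta r}(\theta)$, and
\[
(\vartheta R/R_0)^{2s}\Tail(u;Q)^m\le\vartheta^{2s}M=M^m .
\]
So that case is Theorem~\ref{thm:est} with $\vartheta r,\vartheta R$ in place of $r,R$.
\end{rem}

\subsection{Reduction of Oscillation}
Translate $z_0$ to the origin. Let $v$ be a local weak solution of \eqref{eq:beta}, where $\beta$ is doubling but not necessarily normalized. Let $\delta,\eps$ be the constants of Proposition~\ref{prop:DG}. For $\rho>0$ and an interval $I$, put
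\[
P(\rho,I)=K_{3\rho}\times\bigl(-\delta\Theta(I)\rho^{2s},0\bigr).
\]
We call the pair $(\rho,I)$ \emph{admissible} if $\overline{K_{3\rho}}\times[-\delta\Theta(I)\rho^{2s},0)$ lies in the domain of the equation and, for a.e.\ $t\in(-\delta\Theta(I)\rho^{2s},0)$,
\begin{equation}\label{eq:adm}
v(\cdot,t)\in I\ \text{ a.e.\ in }K_{3\rho},\qquad \rho^{2s}\int_{\R^n\setminus K_{3\rho}}\frac{\dist(v(y,t),I)}{|y|^{n+2s}}\,dy\le\eps|I| .
\end{equation}

\begin{lem}\label{lem:step}
There are universal $\sigma,\eta,\ell\in(0,\frac12]$ such that, if $(\rho,I)$ is admissible, then $(\sigma\rho,I')$ is admissible for some interval $I'\subset I$ with
\[
|I'|=(1-\eta)|I|,\qquad \Theta(I')\ge\ell\,\Theta(I).
\]
\end{lem}

\begin{proof}
The change of variables \eqref{eq:scaling} divides all secant slopes by $\Theta(I)$, so it leaves the statement invariant. So does the reflection $v\mapsto1-v$. We may thus assume that $\rho=1$, $I=[0,1]$ and $\beta$ is normalized. Then both $v$ and $1-v$ satisfy \eqref{eq:H}, and at least one of them satisfies \eqref{eq:half}. After a reflection if necessary, Proposition~\ref{prop:DG} gives $v\ge\eps/4$ a.e.\ in $K_{1/4}\times(-\delta/4,0)$.

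Let $I'=[\eta,1]$, with $\eta\le\eps/4$ to be chosen. By \eqref{eq:biholder},
\[
\ell:=N^{-1}2^{-\gamma}\le\Theta(I')\le2 .
\]
Fix $\sigma\le\frac1{12}$ with $\sigma^{2s}\le\frac18$. Then $P(\sigma,I')\subset K_{1/4}\times(-\delta/4,0)$, so $v\in I'$ a.e.\ in $P(\sigma,I')$.

It remains to check the tail. We have $\dist(v,I')\le\dist(v,I)+\eta$, and $\dist(v,I)$ vanishes in $K_3$. Hence, for a.e.\ $t\in(-\delta,0)$,
\[
\sigma^{2s}\int_{\R^n\setminus K_{3\sigma}}\frac{\dist(v(y,t),I')}{|y|^{n+2s}}\,dy\le\sigma^{2s}\eps+C\eta\le\frac\eps2\le\eps|I'| ,
\]
provided that $\eta$ is a sufficiently small universal multiple of $\eps$.
\end{proof}

\subsection{Proofs of the Main Results}

\begin{proof}[Proof of Theorem~\ref{thm:est}]
Let $v=\phi(u)$ and $\beta=\phi^{-1}$, which is doubling by Lemma~\ref{lem:power}. Put $I_0=[-(2M)^m,(2M)^m]$, so that $|\beta(I_0)|=4M$ and $\Theta(I_0)=2^{1-m}\theta$. Let $\rho_0=c_1R$, where $c_1<\frac13$ satisfies $c_1^{2s}\le\min\{\eps,\frac12\}$. Then the closure of $P(\rho_0,I_0)$ lies in $Q_R(\theta)\subset Q$.

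The function $\dist(v,I_0)$ vanishes in $Q$ and is at most $|u|^m$ elsewhere. By \eqref{eq:M}, the tail term in \eqref{eq:adm} is therefore at most
\[
(\rho_0/R_0)^{2s}\Tail(u;Q)^m\le c_1^{2s}M^m\le\eps|I_0| .
\]
So $(\rho_0,I_0)$ is admissible. Lemma~\ref{lem:step} now produces admissible pairs $(\sigma^j\rho_0,I_j)$ with
\[
I_j\subset I_0,\qquad |I_j|=(1-\eta)^j|I_0|,\qquad \Theta(I_j)\ge\ell^j\,2^{1-m}\theta .
\]
Set $\zeta=\sigma\ell^{1/(2s)}$, $c_2=c_1\min\{1,(2^{1-m}\delta)^{1/(2s)}\}$ and $r_j=c_2\zeta^jR$. Up to a null set, $Q_{r_j}(\theta)\subset P(\sigma^j\rho_0,I_j)$, and there $u$ takes values in $\beta(I_j)$. By \eqref{eq:doubling},
\[
\eosc_{Q_{r_j}(\theta)}u\le|\beta(I_j)|\le4NM(1-\eta)^{j/\gamma}=4NM\zeta^{j\alpha},
\]
where $\alpha$ is defined by $\zeta^\alpha=(1-\eta)^{1/\gamma}$. Since $\zeta<1-\eta$, we have $\alpha\in(0,1)$. This proves \eqref{eq:est} for $r_{j+1}<r\le r_j$ and every $j\ge0$. For $c_2R<r<R$, the estimate follows from $|u|\le2M$.
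\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a compact subset of $\Omega_T$. Since $u$ is locally bounded and $\phi(u)\in L^\infty(0,T;L^1_{2s})$, we can choose first $R_0$, then $M$ and then $R$, so that \eqref{eq:M} holds with $Q=z_0+Q_{R_0}(1)$ for all $z_0$ in this set. By \eqref{eq:est}, the averages of $u$ over $z_0+Q_r(1)$ converge as $r\to0$ to a limit $\bar u(z_0)$. This defines $\bar u$ on $\Omega_T$, and $\bar u=u$ a.e.\ by Lebesgue's differentiation theorem.

If $z\in z_0+Q_r(\theta)$, then all small backward cylinders with vertex $z$ lie in $z_0+Q_r(\theta)$. Hence $|\bar u(z)-\bar u(z_0)|\le CM(r/R)^\alpha$. Given two nearby points of the compact set, take the later one as $z_0$. This gives
\[
|\bar u(x,t)-\bar u(x',t')|\le\frac{CM}{R^\alpha}\Bigl(|x-x'|+\Bigl|\frac{t-t'}{\theta}\Bigr|^{1/(2s)}\Bigr)^{\alpha}.
\]
In particular $\bar u\in C^{0,\alpha/2}_{\loc}(\Omega_T)$.
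\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:liouville}]
If $M$ is a sufficiently large multiple of $1+\|u\|_{L^\infty}$, then \eqref{eq:M} holds with $R_0=R$ and $Q=z_0+Q_R(\theta)$, for every $z_0$ and every $R$. Letting $R\to\infty$ in \eqref{eq:est} shows that $u$ is constant on every backward cylinder.
\end{proof}

\end{document}
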